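\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=158mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\OO}{\mathrm O}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Wflag}{F_{\mathrm W}}
\newcommand{\Eflag}{F_{\mathrm E}}
\newcommand{\diag}{\operatorname{diag}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\title[Six-manifolds with rank-one nonabelian symmetry]{A short proof of the classification of positively curved six-manifolds with rank-one nonabelian symmetry}
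\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gao and Liu determined the possible orbit stratifications of positively curved simply connected six-manifolds with an isometric action of $\SO(3)$ or $\SU(2)$, and identified the manifold in most cases. We give a simpler proof of their three classification theorems and of the resulting rational ellipticity. For a spherical quotient, the minimum of one Killing field restricts the slice weights, and one branched cover restricts the shape of the nonprincipal graph. A single gluing argument then recovers every action with cyclic exceptional isotropy, for both groups. For a ball quotient, an explicit model and two submanifolds replace the cohomological calculations. We use no catalogue of quotient graphs, no gauge theory of orbibundles, and no Wall--Jupp classification. The proof also shortens the $\SO(3)$ list: triangles do not occur, bigons have consecutive orders, and only four weighted lollipops remain.
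\end{abstract}
\maketitle

\section{Introduction}

Dimension six is the first in which simply connected positively curved manifolds other than rank-one symmetric spaces were found. These are the flag manifold $\Wflag$ of Wallach \cite{Wallach} and its inhomogeneous companion $\Eflag$ of Eschenburg \cite{Eschenburg}. Both carry isometric actions of $\SU(2)$. Such an action on a six-manifold usually has a three-dimensional quotient, so the methods developed by Hsiang--Kleiner \cite{HK} and Grove--Wilking \cite{GW} for circle actions in dimension four apply to it.

Liu \cite{Liu} described the orbit spaces of these actions. Gao and Liu \cite{GL} combined his description with the work of Khalili Samani--Radeschi \cite{KSR} to obtain three classification theorems. We prove all three directly from Liu's description.

\subsection{Standing hypotheses and notation}
Throughout, $M^6$ is closed and simply connected, $\sec\ge\kappa>0$, and $G=\SO(3)$ or $\SU(2)$ acts effectively by isometries. The models used for comparison are only required to be smooth. Let $\pi:M\to X=M/G$ be the projection and $T\subset G$ a maximal circle. Write $\C_j$ for the plane of weight $j$. Then $\mathfrak g=\mathfrak t\oplus\fm$ with $\fm\cong\C_\omega$, where
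\[
 \omega=1\ \text{ for }\SO(3),\qquad \omega=2\ \text{ for }\SU(2).
\]
The homogeneous line bundle of weight one over $G/T=S^2$ has degree $2/\omega$. The groups $C_k$ and $D_k$ are cyclic and dihedral, of orders $k$ and $2k$.

When $X\cong S^3$, the nonprincipal orbits form a graph $\Sigma$. An edge has \emph{order} $k$ if its isotropy is $C_k$. Its slice is then $\R\oplus\C_s$, and $s\bmod k$, defined up to sign, is its \emph{transverse character}. A vertex is \emph{singular} or \emph{finite} according as its isotropy is infinite or finite. For coprime positive $p,q$ and $a,b$, put
\begin{gather*}
 U_{p,q}=G\times_TD(\C_p\oplus\C_q),\qquad
 N_{p,q}=G\times_TS(\R\oplus\C_p\oplus\C_q),\\
 P_{a,b}=\SO(3)\times_T\mathbb P(\C_0\oplus\C_a\oplus\C_{a+b}).
\end{gather*}

For $G=\SO(3)$ and $X\cong B^3$ we use the cases (a)--(f) of \cite[Theorem 4.2 and Figure 2]{Liu}. In (a) the principal isotropy is nontrivial. In the other cases it is trivial, and the boundary orbits are $G/T$ with slice $\R^2\oplus\C_1$, apart from the special ones listed here.
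\begin{center}\small
\begin{tabular}{@{}clc@{}}
\toprule
Case&Special boundary orbits&Interior singular orbits\\
\midrule
(b), (c)&none&$0$, $1$ respectively\\
(d), (e)&two fixed points&$0$, $1$ respectively\\
(f)&one fixed point and one orbit $G/\OO(2)$&$1$\\
\bottomrule
\end{tabular}
\end{center}
The fixed points have tangent representation $\R^3\oplus\R^3$. The slice of $G/\OO(2)$ is $\R_{\det}^2\oplus\C_{\mathrm{std}}$.

\subsection{The classification results}
The following statements contain Theorems 1.1--1.3 and Corollary 1.4 of \cite{GL}.

\begin{theorem}[$\SO(3)$, spherical quotient]\label{thm:A}
Let $G=\SO(3)$ and $X\cong S^3$. All singular orbits are $G/T$, their number $r$ is $1$, $2$ or $3$, and $\chi(M)=2r$. Every edge has transverse character $\pm1$, and $\Sigma$ appears in Table~\ref{tab}.

If all exceptional isotropy is cyclic, the action is equivariantly diffeomorphic to the model in the table. Each $N_{p,q}$ is diffeomorphic to $S^2\times S^4$. The manifold $P_{a,b}$ is $S^2\times\CP^2$ exactly when $a\equiv b\pmod3$, and otherwise is the unique other manifold that is a linear $\CP^2$-bundle over $S^2$. The rational cubic form and Pontryagin class are given by \eqref{eq:loc}, and for the branching graphs by \eqref{eq:Y} and \eqref{eq:lolli}.
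\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}clcl@{}}
\toprule
Type&Graph and orders ($m\ge2$)&$r$&Model\\
\midrule
I&two points&2&$N_{1,1}$\\
II&interval $m$&2&$N_{1,m}$\\
III&bigon $m,m+1$&2&$N_{m,m+1}$\\
IV&path $m,m+1$&3&$P_{m,1}$\\
VI&point and interval $2$&3&$P_{1,1}$\\
VII&$Y$ with center $D_m$ and arms $2,2,m$&3&\\
VIII&lollipop with cycle $2,3$ and stem $\ell=2,3,4,5$;&2&\\
&\quad finite vertex $D_3,A_4,S_4,A_5$ respectively&&\\
IX&theta with vertices $D_3,A_4$, direct edges $2,3$,&1&\\
&\quad and third path $D_3\overset{2}{\text{---}}T\overset{3}{\text{---}}A_4$&&\\
\bottomrule
\end{tabular}
\medskip
\caption{The graphs for $\SO(3)$, numbered as in \cite{GL}. The nine families there also include triangles (type V), all coprime bigons, and lollipops with cycle $2,k$ for $k\ge5$.}\label{tab}
\end{table}

\begin{theorem}[$\SO(3)$, ball quotient]\label{thm:B}
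Let $G=\SO(3)$ and $X\cong B^3$.
\begin{enumerate}
\item In case \textup{(b)}, $M$ is the sphere bundle $E_n=S(\xi_n)$ of the three-plane bundle over $S^4$ with $p_1(\xi_n)[S^4]=4n$. Every $n$ occurs for a smooth action, and $|n|$ classifies $E_n$. In particular $E_0=S^2\times S^4$ and $E_1=\CP^3$.
\item In case \textup{(c)}, the action is the union $M_k$ of $U_{1,1}$ and the disk bundle over $S^2\times S^2$ with Euler class $2a+kb$. This union exists exactly for odd $k$ and does not depend on the equivariant attaching map. The manifolds $M_k$ are non-spin, have torsion-free homology and the invariants \eqref{eq:Mk}, and are classified by $|k|$.
\item If there are $f$ boundary fixed points of type $\R^3\oplus\R^3$ and $r$ interior singular orbits, then $f+2r\le3$. Thus \textup{(e)} is impossible.
\item $M$ is diffeomorphic to $S^6$ in cases \textup{(a)} and \textup{(d)}, and to $\CP^3$ in case \textup{(f)}. The last case is realized with positive curvature.
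\end{enumerate}
\end{theorem}

\begin{theorem}[$\SU(2)$, spherical quotient]\label{thm:C}
Let $G=\SU(2)$ and $X\cong S^3$. Up to equivariant diffeomorphism, the action is one of:
\begin{enumerate}
\item the linear action on $S(\C^2\oplus\mathfrak{su}(2))$;
\item $N_{1,1}$ or $N_{2j-1,2j+1}$, $j\ge1$, on $S^2\times S^4$;
\item the block action on $\Wflag$, with three singular orbits and no edge;
\item the right block action on $\Eflag$, with three singular orbits and one edge, of order $3$.
\end{enumerate}
The last two actions preserve metrics of positive curvature.
\end{theorem}

\begin{corollary}\label{cor}
In all cases $M$ is rationally elliptic, $H^{\mathrm{odd}}(M;\Q)=0$, and $b_2=b_4=(\chi(M)-2)/2\le2$. Its real homotopy type is that of $S^6$, $\CP^3$, $S^2\times S^4$, $S^2\times\CP^2$, $\Wflag$ or $\CP^3\#\CP^3$.
\end{corollary}

As in \cite{GL}, the lists are necessary conditions. We do not claim that every entry admits invariant positive curvature.

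\subsection{Relation to earlier work}
No result of \cite{GL} or \cite{KSR} is assumed. The proof differs from that of \cite{GL} in four places.

First, the congruence of Lemma~\ref{lem:match} is proved in \cite[Theorem 5.1]{GL} for $\SU(2)$, using Jacobi fields along an edge and total geodesy of the singular orbits. We obtain it from Berger's minimum argument \cite{Berger}. This needs no information at the endpoints and works for $\SO(3)$ too. Related uses of inequivalent representations appear in \cite{Wilking,VZ}.

Second, the eighteen-graph catalogue of \cite{KSR} is replaced by the inequality \eqref{eq:count}. Counting points in a branched cover is the idea of Grove--Wilking \cite{GW}, extended to singular cycles in \cite{KSR}. We branch over the whole graph at once.

Third, Proposition~\ref{prop:rigid} glues over the principal part only, where the bundles are ordinary principal bundles. It replaces the orbibundle extension lemma, the orbifold product lemma, the case-by-case normal Euler classes, and Liu's exceptional-free classification. Its model is Fintushel's treatment of circle actions \cite{Fintushel}.

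Fourth, Section~\ref{sec:ball} uses an explicit action on $E_n$ and two submanifolds of $M_k$, in place of Wall--Jupp and localization. Rational ellipticity is then read off from the cubic form, without the ellipticity theorem of \cite{KSR} or the theory of double disk bundles.

Several short arguments follow \cite{GL}: the exclusion of disconnected singular isotropy, the analysis of the theta graph, the use of $w_2$ at isolated vertices, the localization formula, the flag stabilizers, and the treatment of cases (e) and (f).

\section{Common geometric and topological tools}

\subsection{Results used from the literature}
Besides standard facts on compact group actions \cite{Bredon} and Alexandrov spaces, we use the following.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item \cite[Theorems 1.1, 1.2, 3.1, 4.2]{Liu}. If $X\cong S^3$, the principal isotropy is trivial, and for $\SU(2)$ the exceptional groups are cyclic of odd order. In case (a), $M\cong S^6$. If $X\not\cong S^3$, then $M$ is $S^6$ or $\CP^3$, or the action falls under (b)--(f). Only Corollary~\ref{cor} uses the last assertion.
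\item \cite[Theorem 1.2]{GK}. If $\partial X\ne\emptyset$, at most one interior point of $X$ is a zero-dimensional stratum.
\item The completion of a geodesic space that locally has curvature $\ge\kappa$ has curvature $\ge\kappa$ \cite{PetGlob}. So does the double of an Alexandrov space of curvature $\ge\kappa$ along its boundary \cite{PetDouble}.
\item The Smith conjecture \cite{MB}: a tame knot in $S^3$ with simply connected double branched cover is trivial. It is used only for bigons.
\item Orientation-preserving diffeomorphisms of $S^2$ are isotopic to the identity \cite{Smale}, and there are no exotic six-spheres \cite{KM}.
\item \cite[Theorems 1.2, 1.3]{Herrmann}. A closed simply connected six-manifold with $b_3=0$ is rationally elliptic if $b_2\le1$, or if $b_2=2$ and $H^2$ generates its rational cohomology. It then has one of the real homotopy types in Corollary~\ref{cor}.
\end{enumerate}

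\subsection{Slices and fixed surfaces}
Assume the principal isotropy is trivial, so that slice representations are faithful.

\begin{lemma}\label{lem:slice}
Over an interior point of $X$, either the isotropy is finite and acts on the slice by rotations, or it is $T$ and the slice is $\C_p\oplus\C_q$ with $1\le p\le q$ coprime.
\end{lemma}
\begin{proof}
Since $G$ is connected, it preserves the orientation of $M$. This settles finite isotropy. A fixed point has representation $\R^3\oplus\R^3$ or $\C^2\oplus\R^2$, and lies over the boundary. So does a point with one-dimensional isotropy and a zero slice weight. If both weights are nonzero, an element of $N_G(T)\setminus T$ in the isotropy group would be antilinear on $\C^2$ and a reflection on the orbit. It would reverse the orientation of $M$.
\end{proof}

At a singular vertex, the weights greater than one are the orders of the incident edges, and the edge of order $q$ has transverse character $p$. A finite vertex has three arms, of orders $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, for the groups $D_m,A_4,S_4,A_5$.

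Call two distinct arms \emph{opposite} if they are the images of the two halves of one rotation axis. The only opposite pairs are the two arms of order $2$ at $D_m$ with $m$ odd, and the two arms of order $3$ at $A_4$. Every other axis is reversed by an element of the group.

Given an edge of order $k$, choose a point over it with isotropy $C_k\subset T$. Let $Z$ be the component of $M^{C_k}$ through that point. It is a closed totally geodesic $T$-invariant surface, because along $Z$ the tangent representation of $C_k$ is
\begin{equation}\label{eq:rep}
 \R^2\oplus\C_\omega\oplus\C_s .
\end{equation}
The next lemma is known \cite[Proposition 3.6]{Liu}, \cite[Lemma 2.10]{KSR}.

\begin{lemma}\label{lem:track}
From any edge, repeated passage to an opposite arm leads to an edge with a singular endpoint. Moreover, no edge has both ends at one interior vertex.
\end{lemma}
\begin{proof}
By Gauss--Bonnet, $\chi(Z)>0$, so $T$ has a fixed point in $Z$. Follow a path in $Z$ until it first meets a singular orbit. Near a finite vertex, $Z$ projects to the image of a single axis. This gives the first assertion.

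A loop at a singular vertex contradicts $\gcd(p,q)=1$. Two arms of equal order at a finite vertex are opposite to each other or to nothing, so a loop there contradicts the first assertion.
\end{proof}

For the rest of this section let $X\cong S^3$. By Berger's theorem, $T$ has a fixed point. Each singular orbit contains two such points and the other orbits contain none. Hence $r\ge1$ and $\chi(M)=2r$.

\begin{lemma}[Matching]\label{lem:match}
An edge of order $k\ge3$ has transverse character $s\equiv\pm\omega\pmod k$.
\end{lemma}
\begin{proof}
Write $A^*$ for the Killing field of $A\in\fm$. At $z\in Z$ the isotropy group is finite or equal to $T$. So $A\mapsto A^*(z)$ is injective and $C_k$-equivariant. Suppose $s\not\equiv\pm\omega$. Then its image $\fm^*(z)$ is a whole isotypic component of \eqref{eq:rep}. For $v\in T_zZ$, the map $A\mapsto\nabla_vA^*$ is also equivariant, so it takes values in the plane $\fm^*(z)$.

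Fix $J=A^*\ne0$ and let $z$ minimize $|J|^2$ on $Z$. Then $v\mapsto\nabla_vJ$ maps the plane $T_zZ$ into the line $\fm^*(z)\cap J^\perp$. Choose a unit vector $v$ in its kernel. The geodesic in direction $v$ stays in $Z$, and $J$ is a Jacobi field along it with $J\perp v$. Therefore
\[
 \tfrac12(|J|^2)''(0)=|\nabla_vJ|^2-\sec(v,J)\,|J|^2<0,
\]
which is impossible at a minimum.
\end{proof}

Apply this to the edge of order $q$ at a singular vertex. For $\SU(2)$, recall that $p$ and $q$ are odd. The possible slices are
\begin{equation}\label{eq:pairs}
 (1,q)\text{ or }(q-1,q)\ \text{ for }\SO(3),\qquad
 (1,1)\text{ or }(q-2,q)\ \text{ for }\SU(2).
\end{equation}
In particular, the two orders at a two-valent vertex differ by exactly $\omega$.

\subsection{Branched covers and the shape of the graph}
Call a point of an Alexandrov space \emph{small} if the three angles between any three directions at it sum to at most $\pi$. Each angle at such a point is at most $\pi/2$.

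A space of curvature $\ge\kappa>0$ has at most three small points \cite{HK}. Indeed, four of them would span four nondegenerate triangles with total angle greater than $4\pi$, while each point contributes at most $\pi$.

Let $L_x$ be the link of $x\in X$, that is, the unit slice sphere modulo isotropy. At a singular vertex its metric is
\begin{equation}\label{eq:link}
 dt^2+\frac{\sin^2t\,\cos^2t}{p^2\cos^2t+q^2\sin^2t}\,d\theta^2,
 \qquad 0\le t\le\tfrac\pi2,\quad\theta\in\R/2\pi\Z .
\end{equation}
This is at most the metric of the round sphere $S^2(1/2)$, so singular vertices are small. The same bound holds after $d\theta$ is multiplied by any $d\le p$.

Vertices with isotropy $A_4$, $S_4$ or $A_5$ are also small, as recorded in \cite{KSR}. It suffices to check $A_4$, which the other two contain. The link is then the double of a spherical triangle of perimeter $\arccos\frac13+2\arccos\frac1{\sqrt3}=\pi$. Given three points, two lie in the same sheet. Move them apart to the ends of a chord; this does not decrease the sum of the distances. Now all three lie in one sheet, and convexity bounds the sum by $\pi$.

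\begin{lemma}\label{lem:cover}
Take a finite connected regular cover of $X\setminus\Sigma$ in which the meridian of each edge of order $k$ has order at most $k$. Its metric completion $\hat X$ has curvature $\ge\kappa$, and every point over a singular vertex is small.
\end{lemma}
\begin{proof}
By the slice theorem, a small ball about $x\in X$ is the image of a ball in the cone over $L_x$. Radial segments correspond to shortest paths from $x$, and the bi-Lipschitz constant tends to $1$ with the radius. The same holds at $z\in\hat X$ over $x$, with a branched cover $L_z$ of $L_x$.

If $x$ is singular, $L_z$ is \eqref{eq:link} with $d\theta$ multiplied by the local degree $d\le p$. So $L_z$ has diameter at most $\pi/2$, and its triangles have perimeter at most $\pi$. Otherwise $L_z$ is a surface of curvature one with cone angles at most $2\pi$.

Let $Y$ be the set of points of the second kind for which all cone angles of $L_z$ equal $2\pi$. For $z\in Y$, the map $L_z\to L_x$ is the universal orbifold cover. A neighborhood of $z$ is therefore a uniformizing chart of the Riemannian orbifold $X$ at $x$. By O'Neill's formula, $Y$ is a Riemannian manifold with $\sec\ge\kappa$. It is open and dense in the compact length space $\hat X$.

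We claim that shortest paths between points of $Y$ stay in $Y$. Let $z$ be the first point of such a path outside $Y$. The two directions of the path at $z$ have distance at least $\pi$ in $L_z$. So $x$ is not singular, and by the maximal diameter theorem $L_z$ is a spherical suspension with these directions as poles. The incoming pole has cone angle $2\pi$, since the incoming segment lies in $Y$. Thus $L_z$ is round and $z\in Y$, a contradiction. Hence $Y$ is a geodesic space with completion $\hat X$, and (R3) applies.
\end{proof}

\begin{proposition}\label{prop:shape}
The graph $\Sigma$ is one of the following:
\begin{enumerate}
\item a forest with at most three vertices, all singular;
\item an unknotted bigon with two singular vertices;
\item a $Y$ with dihedral center and three singular leaves;
\item a lollipop: a bigon with one singular and one finite vertex, and an edge from the latter to a singular leaf;
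\item a theta graph with two finite vertices, one of whose three arcs is subdivided by a singular vertex.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $b=b_1(\Sigma)$. Let $r_c$ count the singular vertices that lie on a cycle, and let $r_n=r-r_c$. Take the cover with deck group $H_1(X\setminus\Sigma;\Z/2)\cong(\Z/2)^b$. By Alexander duality, a meridian is nonzero in this group exactly when its edge lies on a cycle. So a singular vertex has $2^{b-1}$ lifts if it lies on a cycle, and $2^b$ otherwise. Lemma~\ref{lem:cover} gives
\begin{equation}\label{eq:count}
 2^{b-1}(r_c+2r_n)\le3 .
\end{equation}
Leaves and isolated vertices are singular. By Lemma~\ref{lem:track}, every component contains a singular vertex and every cycle has at least two vertices.

\emph{Case $b=0$.} A finite vertex forces three leaves, so $\Sigma$ is a $Y$. Its center cannot be a fourth small point, so it is dihedral. Without finite vertices we have (i).

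\emph{Case $b=1$.} Each finite vertex on the cycle carries a tree, which contributes a leaf to $r_n$. If there is such a vertex, \eqref{eq:count} forces it to be unique, with $r_n=r_c=1$. This is (iv).

Otherwise $r_c\ge2$ and $r_n=0$, so $\Sigma$ is a bigon or a triangle. A triangle is impossible, since three integers cannot differ pairwise by $\omega$. For a bigon, $\hat X$ is the double branched cover along $\Sigma$. Its universal cover has $2|\pi_1(\hat X)|$ small points over the vertices. So $\hat X$ is simply connected, and $\Sigma$ is unknotted by (R4). This last step is the argument of \cite{GW}.

\emph{Case $b\ge2$.} Now \eqref{eq:count} gives $b=2$ and $r=r_c=1$. Thus $\Sigma$ is connected, has no leaves, and has two finite vertices. It is a once subdivided theta or dumbbell, and a dumbbell would retain a loop.
\end{proof}

\subsection{The graph determines a cyclic action}
\begin{lemma}\label{lem:extend}
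Let $P\to B$ and $P'\to B'$ be principal $G$-bundles over compact oriented three-manifolds. Let $\Phi:\partial P\to\partial P'$ be an equivariant diffeomorphism covering $\phi:\partial B\to\partial B'$. If $\phi$ extends to a diffeomorphism $B\to B'$, the only obstruction to extending $\Phi$ over it lies in $H^2(B,\partial B;\pi_1G)$. In particular, $\Phi$ extends if $B$ and $B'$ are three-spheres with balls removed and $\phi$ preserves orientation.
\end{lemma}
\begin{proof}
Lifts of a given diffeomorphism are sections of a bundle with fiber $G$, and $\pi_0G=\pi_2G=0$. For punctured spheres, $\phi$ extends by (R5) and the disk theorem, and $H^2(B,\partial B;\pi_1G)\cong H_1(B;\pi_1G)=0$.
\end{proof}

For $n\in N_G(T)\setminus T$, the formula $[g,v]\mapsto[gn,\bar v]$ defines an equivariant diffeomorphism of $U_{p,q}$, and also of $G\times_{C_k}D(\C_s)$. We call it the \emph{flip}. It reverses the orientation of the orbit space.

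\begin{proposition}\label{prop:rigid}
Let $M,M'$ be smooth closed oriented $G$-manifolds with orbit space $S^3$, trivial principal isotropy, and slices as in Lemma~\ref{lem:slice}. For $\SU(2)$, assume all orders are odd. Suppose the weighted graphs are isomorphic, are of type \textup{(i)} or \textup{(ii)} in Proposition~\ref{prop:shape}, and have at most one edge of order two. Then $M$ and $M'$ are equivariantly diffeomorphic.
\end{proposition}
\begin{proof}
Orient both orbit spaces. Let $K$ be a regular neighborhood of $\Sigma$, and let $B$ be the closure of its complement. Use primes for $M'$. By the slice theorem, the part of $M$ over $K$ consists of a tube $U_{p,q}$ for each vertex and a handle
\[
 \bigl(G\times_{C_k}D(\C_s)\bigr)\times[0,1]
\]
for each edge. The handles are attached by linear isometries of disk bundles.

\emph{Step 1: matching over $K$.} Identify corresponding tubes and handles of $M$ and $M'$. Using flips, make every identification preserve the orientation of the orbit spaces. At each end of a handle, the two identifications then differ by a map
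\[
 [g,v]\longmapsto[gn,\lambda v],\qquad\lambda\in S^1 .
\]
Here $n$ centralizes $C_k$, because $\lambda$ commutes with the faithful action of $C_k$ on $\C_s$. For $k\ge3$ the centralizer is $T$. Since $T\times S^1$ is connected, we can interpolate between the two ends along the handle.

For $k=2$ we have $G=\SO(3)$, and the centralizer is $\OO(2)$. Suppose the two ends lie in different components. Then the part of $M'$ over $K'$ arises from that of $M$ over $K$ by cutting this handle and regluing by $[g,v]\mapsto[gn,v]$, with $n\in\OO(2)\setminus T$.

Let $\rho_t\in T$ be rotation through the angle $t$. Over the meridian circle, $\sigma(t)=[\rho_t,e^{it}]$ for $0\le t\le\pi$ is a section. The regluing sends $\sigma(t)$ to $\rho_{2t}n\cdot\sigma(t)$, and $t\mapsto\rho_{2t}n$ is a noncontractible loop in $\SO(3)$. So the principal bundles over $\partial K$ and $\partial K'$ have different total Stiefel--Whitney numbers $w_2$. But both numbers vanish, since the bundles extend over $B$ and $B'$. Hence we can interpolate along this handle too.

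\emph{Step 2: extending over $B$.} If $\Sigma$ is a forest, $B$ and $B'$ are punctured spheres, and Lemma~\ref{lem:extend} finishes the proof.

For a bigon with orders $p,q$, both $B$ and $B'$ are solid tori. The boundary map sends the longitude that bounds in $B$ to the corresponding longitude plus $j$ meridians of $K'$. Let $\alpha(t)$ rise from $0$ to $2\pi$ inside $[0,1]$. On a handle of order $k$, the automorphism $[g,v,t]\mapsto[g,e^{i\alpha(t)}v,t]$ changes $j$ by $\pm k$, because the quotient coordinate is $v^k$. Since $\gcd(p,q)=1$, we can arrange $j=0$. The boundary map then extends to a diffeomorphism $B\to B'$.

The remaining obstruction lies in $H^2(B,\partial B;\pi_1G)=\pi_1G$ and is evaluated on the disk bounded by the longitude. It vanishes for $\SU(2)$. For $\SO(3)$, the handle automorphism $[g,v,t]\mapsto[g\rho_{\alpha(t)},v,t]$ covers the identity and changes it by the generator. So it can be made zero.
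\end{proof}

We record the graphs of the models. The orbit space of $N_{p,q}$ is the suspension of $S^3/T$. It has two vertices with slice $(p,q)$, and its graph is an unknotted bigon when $p,q\ge2$. The manifold itself is $S^2\times S^4$, since its defining five-plane bundle over $S^2$ has $w_2\equiv(2/\omega)(p+q)\equiv0$ for the pairs in question.

The three-vertex models have orbit space $S^5/T^2$, where $T^2$ acts on $\C^3$ by three pairwise independent characters. This space is a triangle times a circle, with the circles over the boundary collapsed, so it is $S^3$. The isotropy over a side of the triangle is the common kernel of two characters. For $P_{a,b}$ the three sides have orders $a,b,a+b$.

\subsection{Localization at the singular spheres}
Let $S_1,\dots,S_r$ be the singular orbits, with slices $(p_i,q_i)$.

\begin{proposition}\label{prop:loc}
We have $H^{\mathrm{odd}}(M;\Q)=0$. For suitable signs $\varepsilon_i$, the linear forms $c_i(x)=\varepsilon_i\,x[S_i]/(p_iq_i)$ identify $H^2(M;\Q)$ with the hyperplane $\sum c_i=0$ in $\Q^r$, and
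\begin{equation}\label{eq:loc}
 \int_Mx^3=\frac{\omega^2}{4}\sum_i(p_iq_i)^2c_i^3,\qquad
 \int_Mp_1(M)\,x=\sum_i(\omega^2+p_i^2+q_i^2)\,c_i .
\end{equation}
\end{proposition}
\begin{proof}
Use rational coefficients. Let $M_0=M\setminus\bigcup S_i$ and $X_0=M_0/G$. The $S_i$ have codimension four, $G$ is a rational three-sphere, and the isotropy in $M_0$ is finite. Hence
\[
 H^2(M)\cong H^2(M_0)\cong H^2_G(M_0)\cong H^2(X_0).
\]
The same holds for the boundaries of the tubes and the links. Since $X_0$ is $S^3$ minus $r$ points, $b_2=r-1$, and a class vanishing on all the tubes is zero. Now $\chi(M)=2r$ gives $b_3=0$.

Lift $x$ to $H^2_G(M)$, and let $t$ generate $H^2(BT)$. The Weyl group exchanges the two $T$-fixed points of $S_i$. At these points, $x$ restricts to $\pm\frac\omega2x[S_i]\,t$ and the Euler class is $\pm\varepsilon_i\omega p_iq_it^3$. At both, the Pontryagin class is $(\omega^2+p_i^2+q_i^2)t^2$. The localization formula \cite{AB}, applied to $x$, $x^3$ and $p_1x$, gives $\sum c_i=0$ and \eqref{eq:loc}. The image is the whole hyperplane by dimension.
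\end{proof}

\section{$\SO(3)$ actions with orbit space $S^3$}

We prove Theorem~\ref{thm:A}. The assertions on singular orbits and transverse characters were established above.

\subsection{The cyclic cases}
By \eqref{eq:pairs}, a path or a bigon has orders $m,m+1$. It remains to restrict the isolated vertices.

The bundle over the sphere around an isolated vertex is $G\times_TS^3$, the extension of the Hopf bundle to $\SO(3)$. It has $w_2\ne0$. By Step~1 of Proposition~\ref{prop:rigid}, an interval of order $m\ge3$ has the same neighborhood as in $N_{1,m}$. There it is the whole graph, so the bundle over the surrounding sphere has $w_2=0$. The total of $w_2$ over $\partial K$ vanishes. This excludes one point, three points, and a point together with an interval of order at least three.

Types I--IV and VI remain. Each has at most one edge of order two and is the graph of the model in Table~\ref{tab}. Proposition~\ref{prop:rigid} identifies the action.

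The manifold $P_{a,b}$ is the projectivization of a rank-three complex bundle over $S^2$ of degree $c=4a+2b\equiv a-b\pmod3$. The degree classifies the bundle. Tensoring and conjugating show that the manifold depends only on $\pm c\bmod3$, and it is the product if $3\mid c$. For the base class $u$ and the hyperplane class $h$,
\[
 \int(\alpha u+\beta h)^3=3\alpha\beta^2-c\beta^3 .
\]
All these numbers are divisible by three exactly when $3\mid c$. So the two manifolds are distinct.

\subsection{The branching cases}
A $Y$ is of type VII by Proposition~\ref{prop:shape}. Put $u=2c_1$ and $v=2c_2$ at two leaves of order two. Then \eqref{eq:loc} reads
\begin{equation}\label{eq:Y}
 \int_Mx^3=\frac{u^3+v^3}{8}-\frac{m^2(u+v)^3}{32},\qquad
 \int_Mp_1x=\frac{4-m^2}{2}(u+v).
\end{equation}

The cycle of a lollipop has orders $p,p+1$ by \eqref{eq:pairs}. If $p\ge3$, Lemma~\ref{lem:cover} applies to the threefold cyclic cover branched along this cycle. The singular vertex on the cycle and the three lifts of the leaf would be four small points. So the orders are $2,3$, and the possible finite vertices give type VIII. Let $c=s$ on the cycle and $c=-s$ at the leaf. Then
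\begin{equation}\label{eq:lolli}
 \int_Mx^3=\frac{36-\ell^2}{4}\,s^3,\qquad \int_Mp_1x=(12-\ell^2)\,s .
\end{equation}
For an integral generator $x$, both $6s$ and $\ell s$ are integers, so $s$ is a nonzero integer multiple of $1/\gcd(6,\ell)$.

In a theta graph, apply Lemma~\ref{lem:track} to the two direct edges. If their orders were equal, at each end they would be opposite to each other or to nothing, and could not reach the singular vertex. So their orders differ. Each must then be opposite to the third arm, and this happens at different vertices. Opposite arms have order $2$ or $3$. Hence the direct edges have orders $2,3$, and the vertices have arms $(2,2,3)$ and $(2,3,3)$. This is type IX. Here $r=1$, so $M$ is a rational homology sphere. This proves Theorem~\ref{thm:A}.\qed

\section{$\SO(3)$ actions with orbit space $B^3$}\label{sec:ball}

We prove Theorem~\ref{thm:B}. Case (a) is covered by (R1), so assume the principal isotropy is trivial.

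\subsection{Doubling and the exceptional strata}
The link of a fixed point is $S^5/\SO(3)$, a hemisphere of $S^2(1/2)$ \cite[Remark 2.10]{Liu}. In the double of $X$, each fixed point therefore gives one small point and each interior singular orbit gives two. By (R3), $f+2r\le3$. This proves (iii).

Among the boundary slices, only that of $G/\OO(2)$ contains exceptional points. They form one arm of order two. By Lemma~\ref{lem:track}, there are no edges in (b) or (d).

In (c) and (f), the singular orbit is the only interior vertex by (R2), and it carries no loop. Thus (c) has no edge, and its interior slice is $(1,1)$. Case (f) has exactly one edge $I$, of order two, from $G/\OO(2)$ to the interior vertex.

\subsection{Uniform boundary}
In (b) and (c), the submanifold $F=\pi^{-1}(\partial X)$ is a $G/T$-bundle over $S^2$ with structure group $\Z/2$. So $F=G/T\times S^2$. Let $a,b$ be the generators of $H^2$ of the two factors.

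Over a $T$-fixed sphere $\{eT\}\times S^2$, the normal bundle of $F$ is a complex line bundle $L^k$ of some degree $k$, on which $T$ acts with weight one. Hence $F$ has the tubular neighborhood
\[
 V_k=G\times_TD(L^k),\qquad e(\nu F)=2a+kb .
\]
Reflecting $S^2$ identifies $V_k$ with $V_{-k}$. The principal $G$-bundle $\partial V_k\to S^2$ has $w_2\equiv k\pmod2$.

In (b), this bundle extends over a ball, so $k$ is even. In (c), it extends over a shell $S^2\times[0,1]$ whose other boundary bundle is $\partial U_{1,1}$, so $k$ is odd. Conversely, $\partial V_k$ and $\partial U_{1,1}$ are isomorphic bundles for every odd $k$, so they can be glued.

In both cases $|k|$ determines the action. Identify the neighborhoods $V_k$. In (c), also identify small tubes $U_{1,1}$, using the flip to make the orientations agree. Then apply Lemma~\ref{lem:extend} to the remaining ball or shell. In particular, the attaching map in (ii) is irrelevant.

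\subsection{Even degree: the sphere bundles}
Write the points of $S^4\subset\R^3\oplus\C$ as $(u,z)$. Take the trivial bundle $\R^3$, with the standard $G$-action, over each of $|u|\le|z|$ and $|u|\ge|z|$. Clutch them by rotation about $u$ through the angle $n\arg z$. This gives a $G$-vector bundle $\xi$ of which $u$ is a section.

The map $(u,z,v)\mapsto(\langle u,v\rangle,z)$ identifies $S(\xi)/G$ with a ball. The isotropy is a circle on $F=\{u\in\R v\}$ and is trivial elsewhere. So the action is of type (b).

Projecting $u$ to $v^\perp$ gives a transverse section of the vertical tangent bundle, with zero set $F$. Hence $\nu F$ is the restriction of that bundle. Over the $T$-fixed sphere $\{v=e_3,\ u\in\R e_3\}$, it is the plane $e_3^\perp$, clutched along two circles by $e^{in\arg z}$ and $e^{-in\arg z}$. These circles bound a band with opposite orientations, so the degrees add and $k=\pm2n$. Every action of type (b) is therefore one of these models.

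The vertical Euler class $e$ is dual to $F$, has fiber integral $2$, and satisfies $e^2=p_1(\xi)$. Thus
\[
 2\,p_1(\xi)[S^4]=\int e^3=\int_F(2a+kb)^2=4k=\pm8n .
\]
Since $p_1$ classifies three-plane bundles over $S^4$, we get $S(\xi)=E_{\pm n}$. Reversing the base identifies $E_n$ with $E_{-n}$. The generator $e/2$ of $H^2(E_n;\Z)$ has cube $\pm n$, so $|n|$ is a diffeomorphism invariant. The bundle $E_0$ is trivial, and $E_1$ is the twistor fibration $\CP^3\to S^4$. This proves (i).

\subsection{Odd degree: the manifolds $M_k$}
Let $S$ be the interior singular orbit of $M_k=U_{1,1}\cup V_k$. Up to homotopy, $M_k$ is obtained from $F$ by attaching a four-cell and a six-cell. So it is simply connected, and its homology is free and concentrated in even degrees. Restriction to $F$ is an isomorphism on $H^2$, both integrally and modulo two.

Let $x,y$ restrict to $a,b$. Then $w_2=\bar y\ne0$, and $F$ is dual to $\varphi=2x+ky$. Integration over $F$ gives
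\[
 \varphi^3=4k,\qquad \varphi^2y=2,\qquad \varphi y^2=0 .
\]

To find $y^3$, choose a complex line in the slice $\C^2$. It determines a disk bundle $G\times_TD^2\subset U_{1,1}$ bounded by a principal orbit. That orbit also bounds a copy of $G\times_TD^2$ in $V_k$, with core $S'=G/T\times\{\mathrm{pt}\}$. Let $R$ be the union of the two. It meets $F$ transversally in $S'$, so it is dual to $y$.

The gluing map of $R$ is a translation of the connected group $G$. So $R$ is the double of $G\times_TD^2$, and has signature zero. Inside $R$ we have $S\cdot S=-S'\cdot S'=-\varphi^2y=-2$. A second complex line gives another submanifold dual to $y$, which meets $R$ transversally in exactly $S$. Therefore $y^3=S\cdot S=-2$.

An oriented four-dimensional submanifold with signature $\sigma$ and dual class $\eta$ satisfies $p_1\eta=3\sigma+\eta^3$. Applied to $F$ and $R$, this gives $p_1\varphi=4k$ and $p_1y=-2$. Substituting $x=(\varphi-ky)/2$, we obtain
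\begin{equation}\label{eq:Mk}
 \begin{gathered}
 x^3=\frac{k^3-k}{4},\qquad x^2y=\frac{1-k^2}{2},\qquad xy^2=k,\qquad y^3=-2,\\
 p_1x=3k,\qquad p_1y=-2,\qquad w_2=\bar y .
 \end{gathered}
\end{equation}

The cubic $(s\varphi+ty)^3=4ks^3+6s^2t-2t^3$ has discriminant $1728(1-k^2)$. The classes $\varphi,y$ span a sublattice of index two, so the discriminant on $H^2(M_k;\Z)$ is $27(1-k^2)$. It is a diffeomorphism invariant and determines $|k|$. We have already seen that $M_k\cong M_{-k}$. This proves (ii).

\subsection{Boundary fixed points}
In (f), let $Q=\pi^{-1}(\bar I)$. Near its two ends it is $G\times_T\C_2$ and $G\times_{\OO(2)}\C_{\mathrm{std}}$, so it is a smooth four-manifold of cohomogeneity one. Its principal isotropy is generated by a half-turn $\iota$. One singular group is the circle containing $\iota$. The other is an $\OO(2)$ containing $\iota$ outside its identity component, so its axis is perpendicular to that of $\iota$. This group diagram is unique up to conjugacy and is that of the real action on $\CP^2$. Hence $Q\cong\CP^2$. In (d), let $Q$ be one of the two fixed points.

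In either case, remove invariant tubular neighborhoods of $Q$ and of the remaining fixed point, and call the result $W$. The quotient $W/G$ is a ball with two disjoint marked boundary disks, so it is $D^2\times[0,1]$. The isotropy is $T$ along the side and trivial elsewhere.

The vector field along $[0,1]$ lifts to a smooth invariant field on $W$. Indeed, it is tangent to the side, where the quotient map has the form $(a,z)\mapsto(a,|z|^2)$, so it lifts locally; a partition of unity patches the lifts. The flow gives $W\cong S^5\times[0,1]$. Thus $M=D(\nu Q)\cup D^6$.

In (d), $M$ is a twisted sphere. In (f), the circle bundle of $\nu Q$ is $S^5$. So its Euler class is a generator, and $D(\nu Q)$ is $\CP^3$ minus a ball. By (R5), $M\cong S^6$ or $\CP^3$ respectively. The action of $\SO(3)$ on three homogeneous coordinates of $\CP^3$ realizes (f) with the Fubini--Study metric \cite[Example 5.3]{Liu}. This completes the proof of Theorem~\ref{thm:B}.\qed

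\section{$\SU(2)$ actions with orbit space $S^3$}

We prove Theorem~\ref{thm:C}. There are no finite vertices, by (R1). By \eqref{eq:pairs}, an edge ending at a leaf has order $3$. So a path with two edges would have middle slice $(3,3)$, which is impossible. Proposition~\ref{prop:shape} leaves four possibilities:
\begin{enumerate}
\item one isolated vertex;
\item two vertices, with slices $(1,1)$ or $(2j-1,2j+1)$;
\item three isolated vertices;
\item an interval of order $3$ and an isolated vertex.
\end{enumerate}
By Proposition~\ref{prop:rigid}, it suffices to exhibit one action with each graph.

On $S(\C^2\oplus\mathfrak{su}(2))$, the action is free away from the single orbit $S(\mathfrak{su}(2))$, and the free part has an open ball as quotient. This gives (i). The models $N_{p,q}$ give (ii).

The flags $\Wflag$ and $\Eflag$ are the quotients of $\SU(3)$ by the free torus actions
\[
 g\mapsto\diag(z,w,\bar z\bar w)\,g,\qquad
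 g\mapsto\diag(z,w,zw)\,g\,\diag(1,1,z^2w^2)^{-1}.
\]
Both commute with right multiplication by the upper $\SU(2)$ block. Passing to the last column identifies the orbit space with $S^5/T^2$, and the $\SU(2)$-isotropy groups with the $T^2$-isotropy groups. Up to a common sign, the characters on the last column are
\[
 (1,0),\ (0,1),\ (-1,-1)\qquad\text{and}\qquad(1,2),\ (2,1),\ (1,1).
\]
All are primitive, so there are three singular orbits with circle isotropy. The pairwise determinants have absolute values $1,1,1$ and $3,1,1$. These are graphs (iii) and (iv). The positively curved metrics of \cite{Wallach,Eschenburg} are invariant under these actions; see \cite[Section 5]{Liu}.\qed

\medskip
If edges of order one are drawn, as in \cite[Figure 4]{Liu}, the three-vertex labels are therefore $(1,1)$ or $(1,3)$ on the bigon, and $(1,1,1)$ or $(1,1,3)$ on the triangle.

\section{Global consequences}

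\begin{proof}[Proof of Corollary~\ref{cor}]
By (R1), Theorem~\ref{thm:B} and Proposition~\ref{prop:loc}, we always have $b_3=0$ and $b_2\le2$. Moreover, $b_2=2$ only for the manifolds $M_k$ and for spherical quotients with $r=3$. By (R6) and Poincar\'e duality, it suffices to show in these two cases that no nonzero $\eta\in H^2(M;\Q)$ annihilates $H^2\cdot H^2$.

On $M_k$, write $\eta=\alpha\varphi+\beta y$. Then $\eta y^2=-2\beta$ and $\eta\varphi y=2\alpha$, so an annihilating class is zero.

For $r=3$, polarizing \eqref{eq:loc} shows that an annihilating class satisfies
\[
 \sum_i(p_iq_i)^2\,c_i(\eta)\,c_i(x)^2=0\qquad\text{for all }x .
\]
The quadratic forms $c_1^2,c_2^2,c_3^2$ are linearly independent on the plane $\sum c_i=0$. Hence every $c_i(\eta)$ vanishes, and $\eta=0$.
\end{proof}

\end{document}
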